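\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bp}{\mathbf P}
\newcommand{\be}{\mathbf E}
\newcommand{\cz}{\mathcal Z}
\newcommand{\ce}{\mathcal E}
\newcommand{\ct}{\mathcal T}
\newcommand{\cv}{\mathcal V}
\newcommand{\cw}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dw}{\dot W}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\osc}{\operatorname{osc}}

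\begin{document}

\title[The critical fractional parabolic Anderson model]{Asymptotic freedom for the parabolic Anderson model with critical fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct non-trivial renormalized limits for the parabolic Anderson model driven by a space-time fractional noise on the critical line $2H_0+H_1+\dots+H_d=d$. We work on the torus, with $H_0>\frac12$ and $H_1=\dots=H_d>\frac12$. The strength of the noise is kept fixed, while the diffusivity diverges at an explicit logarithmic rate. The approximations converge in probability along subsequences, so the limits are functions of the noise.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the parabolic Anderson model
\begin{equation}\label{pam}
\partial_t u_t(x)=\frac{\nu}{2}\Delta u_t(x)+u_t(x)\,\dw_t(x),\qquad u_0=\psi,
\end{equation}
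\emph{when the fractional noise $\dw$ is exactly critical.}

Let $H_0$ be the Hurst index of $\dw$ in time, let $H_1,\dots,H_d$ be its indexes in space, and set $H=H_1+\dots+H_d$. A parabolic zoom to the length scale $\ep$ multiplies the noise term in \eqref{pam} by $\ep^{2H_0+H-d}$. The equation is thus subcritical if $2H_0+H>d$.

Chen, Deya, Ouyang and Tindel \cite{CDOT} constructed the renormalized Stratonovich solution for $d+\frac23<2H_0+H\le d+1$, and studied its moments in \cite{CDOT2}. For $d=1$, $H_0>\frac12$ and $H_1\ge\frac12$, Deya \cite{De} has reached the range $2H_0+H_1>\frac32$. The general theory of singular equations \cite{Ha,CH,LOTT,HS} allows expansions of any finite order. It does not apply on the line
\begin{equation}\label{crit}
2H_0+H=d,
\end{equation}
where every order has the same homogeneity.

Some critical Anderson models are understood. For noises that are white in time, martingale and moment methods give the solutions of Mueller and Tribe \cite{MT} and the stochastic heat flow of Caravenna, Sun and Zygouras \cite{CSZ}. The diffusivity is not renormalized in these examples. For the elliptic model with white noise in dimension four, Deng and Shen \cite{DS} proved that the fluctuations are Gaussian at a sufficiently small logarithmic coupling. Armstrong, Bou-Rabee and Kuusi \cite{ABK} constructed the scaling limit of a diffusion in a weak log-correlated potential, which is a critical problem of conservative type.

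We treat the line \eqref{crit} for $H_0>\frac12$. The mechanism is as follows. Under \eqref{crit}, the dimensionless strength of the noise is $\nu^{-H_0}$ at every scale. However, correlations in time modify the diffusivity, as observed in \cite{MHKZ}. We prove that the effective diffusivity $\bar\nu(\tau)$ at the time scale $\tau$ obeys, to leading order,
\begin{equation}\label{ode}
\frac{d\,\bar\nu(\tau)^{2H_0}}{d\log(1/\tau)}=\beta ,
\end{equation}
with an explicit $\beta>0$. The effective noise therefore weakens at small scales. As in asymptotically free field theories \cite{GK}, one can then let $\nu$ diverge with the cutoff in such a way that $\bar\nu(1)$ stays of order one. Theorem \ref{main} shows that this produces non-trivial limits. To our knowledge, no such construction was available for a critical Anderson model with a noise that is correlated in time. We do not prove that the limit is unique.

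The proof uses no expansion. The Malliavin derivative of a log-partition function is the occupation measure of a polymer. Rough heat kernel bounds at all finer scales control this measure, and Gaussian concentration then gives the same bounds at the next scale. At each scale there are exceptional places where the noise is of order one. Gaussian isoperimetry reduces these to a deterministic equation with a critical potential. Finally, \eqref{ode} is derived from an exact identity for the quadratic variations of the polymer.

Several ingredients come from elsewhere. Inductions on scales with a running diffusivity appear in \cite{BK,ABK}, and the compactness method is that of \cite{AL}. The use of the Poincar\'e inequality in place of diagrams follows \cite{LOTT,HS}. The choice of a bare parameter by shooting goes back to \cite{BS}.

Section \ref{sec:frame} sets up the model, and Section \ref{sec:main} states the two results. They are proved in Sections \ref{sec:proof} and \ref{sec:proof2}. Two deterministic lemmas are proved in the appendix.

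\section{Framework of the analysis}\label{sec:frame}

\subsection{General notation}

Throughout, we assume that
\begin{equation}\label{hyp}
H_0\in(\tfrac12,1),\qquad H_1=\dots=H_d\in(\tfrac12,1),\qquad 2H_0+H=d .
\end{equation}
This allows every $H_0\in(\frac12,1)$ if $d\ge4$, and $H_0\in(\frac12,\frac34)$ if $d=3$. We set
\[
\alpha=2-2H_1=\frac{4H_0}{d},\qquad \ka=\frac{1-\alpha}{10}.
\]
The noise $\dw$ is the centered Gaussian field on $\R\times\T^d$ with covariance
\[
|t-s|^{2H_0-2}\gamma(x-y),\qquad \gamma(x)=\prod_{i=1}^d\Big|\frac{\sin\pi x_i}{\pi}\Big|^{-\alpha}.
\]
The Fourier coefficients of $\gamma$ are comparable to $\prod_i(1+|k_i|)^{1-2H_i}$. Functions on $\T^d$ are regarded as periodic functions on $\R^d$.

Let $p_t$ be the standard heat kernel. We use the approximation of \cite{CDOT}, namely $\dw^n=\rho_n*\dw$ with $\rho_n(s,x)=2^{n(d+2)}p_1(4^ns)p_1(2^nx)$. The Euclidean ball is denoted by $B(x,r)$, the total variation norm by $\|\cdot\|$, and $\osc f=\sup f-\inf f$.

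\subsection{Path measures and the running diffusivity}

Fix $\nu>0$ and a continuous periodic potential $\xi$. Let $\mathbf W^\nu_{a,x}$ be the law of Brownian motion with generator $\frac\nu2\Delta$, started from $x$ at time $a$. On $C([a,b];\R^d)$, define
\[
\bz_{a,b}(dX)=\exp\Big(\int_a^b\xi(t,X_t)\,dt\Big)\int_{\R^d}dx\,\mathbf W^\nu_{a,x}(dX).
\]
A \emph{test functional} is $F=f(X_a)\Phi(X)$, where $f\in C_c(\R^d)$ is non-negative and not identically zero, and $\Phi$ is continuous with values in $[1,2]$. Convergence of path measures means convergence on test functionals.

Let $Z_{s,t}(x,y)$ be the density of $(X_s,X_t)$ under $\bz_{s,t}$. It is the fundamental solution of the equation with potential $\xi$. Set
\[
u^a(t,y)=\int Z_{a,t}(x,y)\,dx,\qquad v^b(s,x)=\int Z_{s,b}(x,y)\,dy,
\]
with $u^a(a,\cdot)=v^b(b,\cdot)=1$. The measure $\bz_{a,b}$ is Markov. Its marginal at time $t$ has density $u^av^b(t,\cdot)$, and its transition kernels are
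\[
P^b_{s,t}(x,dy)=\frac{Z_{s,t}(x,y)\,v^b(t,y)}{v^b(s,x)}\,dy .
\]
The \emph{polymer} $\bp^b_{s,x}$ is the law of this Markov process started from $(s,x)$, and $\be^b_{s,x}$ is its expectation. The number $\cz_{a,b}=\int_{\T^d}u^av^b(t,\cdot)$ does not depend on $t$. We put $\mu^{a,b}=\bz_{a,b}/\cz_{a,b}$ and write $\mu^{a,b}_t$ for its marginals. Time reversal exchanges the roles of $u$ and $v$.

Unless stated otherwise, $\xi=\dw^n$. For $\tau>0$, let $r(\tau)$ be the unique positive number such that
\begin{equation}\label{defr}
\E\,\be^\tau_{0,0}\exp\big(-|X_\tau|^2/r(\tau)^2\big)=3^{-d/2}.
\end{equation}
It depends continuously on $\nu$, and it would equal $\sqrt{\nu\tau}$ without noise. The running diffusivity and the running coupling are
\[
\bar\nu(\tau)=r(\tau)^2/\tau,\qquad g(\tau)=\bar\nu(\tau)^{-H_0}.
\]

\subsection{Energies and Gaussian tools}

Set $\gamma_r(x)=r^{4H_0}\gamma(rx)$ for $r\in(0,1]$, and $\gamma_0(x)=\prod_i|x_i|^{-\alpha}$. The energy of a signed measure $\fm$ on $\R\times\R^d$ is
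\[
\ce_r(\fm)=\iint|t-s|^{2H_0-2}\gamma_r(x-y)\,\fm(ds,dx)\,\fm(dt,dy).
\]
If time is measured in units of $\tau$ and space in units of $r$, the potential becomes $\tau\xi(\tau t,rx)$. Mollification decreases the spectral measure, so in these units
\begin{equation}\label{var}
\operatorname{Var}\langle\xi,\fm\rangle\le(\tau/r^2)^{2H_0}\,\ce_r(\fm).
\end{equation}
For $r=r(\tau)$ the prefactor is $g(\tau)^2$.

\begin{definition}
A signed measure $m$ on $\R^d$ is \emph{diffuse} at scale $r$ around $x$, with constant $C$, if
\[
|m|(B(y,\la r))\le C\la^{d-9\ka}e^{-|y-x|/(Cr)},\qquad y\in\R^d,\ \la\in(0,1].
\]
Measures $dt\,m_t(dy)$ on a fixed bounded time interval are \emph{uniformly diffuse} if all the $m_t$ are diffuse at scale $1$ around $0$ with the same constant.
\end{definition}

The following lemma is proved in Section \ref{app1}.

\begin{lemma}\label{energy}
\emph{(a)} If $m$ is diffuse at scale $r\le1$, then $\sup_x\int\gamma(x-y)|m|(dy)\le Cr^{-4H_0}$.

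\emph{(b)} If uniformly diffuse measures $\fm'$ converge weakly to $\fm$, and $r'\to r\in[0,1]$, then $\ce_{r'}(\fm')\to\ce_r(\fm)$.
\end{lemma}

We view $\xi$ as a Gaussian element of $C(\R\times\T^d)$, with Cameron--Martin norm $\|\cdot\|_{\rm CM}$ and Malliavin derivative $D$. When $DY$ is given by a measure $\fm$, one has $|DY|^2=\operatorname{Var}\langle\xi,\fm\rangle$, with $\fm$ frozen. In particular, $D\log\bz_{a,b}(F)$ is given by the \emph{occupation measure}
\begin{equation}\label{occ}
\fm_F(dt,dy)=dt\,\bz_{a,b}(F;X_t\in dy)/\bz_{a,b}(F).
\end{equation}

We use three standard facts, see \cite[Chapters 4 and 5]{Bo}.
\begin{itemize}[leftmargin=*]
\item \emph{Isoperimetry.} If $\PP(G)\ge\frac12$, the Cameron--Martin distance from $\xi$ to $G$ exceeds $\la$ with probability at most $e^{-\la^2/2}$.
\item \emph{Poincar\'e inequality.} For $p=2,4$, one has $\|Y-\E Y\|_p\le C\|\,|DY|\,\|_p$.
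\item \emph{Cutoffs.} If $\cw$ is closed, then $\chi=(1-\operatorname{dist}_{\rm CM}(\xi,\cw))_+$ is Malliavin differentiable, and $|D\chi|\le\mathbf 1_{\{0<\chi<1\}}$.
\end{itemize}

\section{Main results}\label{sec:main}

Let $\mathcal N$ be a standard real Gaussian variable, and set
\[
c_\alpha=\big(\E|\mathcal N|^{-\alpha}\big)^d,\qquad \beta=\frac{8H_0^2\,c_\alpha}{d}.
\]
Given a sequence $(\nu_n)$, a superscript $n$ refers to the potential $\dw^n$ and the diffusivity $\nu_n$.

\subsection{Construction at criticality}

\begin{theorem}\label{main}
Assume \eqref{hyp}. There are deterministic constants $\nu_n,\zeta_n>0$ and $c_n\in\R$, with
\begin{equation}\label{bare}
\nu_n^{2H_0}=(\beta+o(1))\,n\log4,
\end{equation}
such that every subsequence has a further subsequence along which the following holds for all dyadic $t\in(0,1]$.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
\item \emph{Convergence.} The measures $\zeta_ne^{-c_nt}\bz^n_{0,t}$ converge in probability to a random measure $\bz_t=\bz_t(\dw)$. In particular, let $\psi\in C(\T^d)$ and let $u^n$ be the classical solution of
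\begin{equation}\label{ren}
\partial_tu^n=\frac{\nu_n}{2}\Delta u^n+u^n\dw^n-c_nu^n,\qquad u^n_0=\zeta_n\psi .
\end{equation}
Then $u^n_t(x)dx$ converges weakly, in probability, to a measure $u_t$ on $\T^d$.
\item \emph{Feynman--Kac property.} For every $h\in C_c^\infty(\R\times\T^d)$, almost surely,
\[
\bz_t(\dw+h)(dX)=\exp\Big(\int_0^th(s,X_s)\,ds\Big)\,\bz_t(\dw)(dX).
\]
\item \emph{Non-triviality.} For $\psi=1$, the measure $u_t$ is almost surely finite, without atoms and of full support. The profile $u_t/u_t(\T^d)$ is not deterministic.
\item \emph{Asymptotic freedom.} The polymers $\bp^{t,n}_{0,0}$ converge weakly, in probability. Under their limit, the law of
\[
\Big(\tau^{-1/2}\big(\beta\log\tfrac1\tau\big)^{-1/(4H_0)}X_{\tau s}\Big)_{s\in[0,1]}
\]
converges weakly, in probability, to the standard Wiener measure as $\tau\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{remark}
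Property (ii) says that the limit is driven by $\dw$ with coupling exactly one. It is the shift property by which Shamov \cite{Sh} defines Gaussian multiplicative chaos. Property (iv) shows that the divergence of $\nu_n$ is still visible in the limit, whose paths are rougher than Brownian motion by a power of a logarithm.
\end{remark}

\begin{remark}
We do not prove convergence of the full sequence. The torus is used to make all estimates uniform in space. The equality of the spatial indexes keeps the effective diffusion matrix scalar. The condition $H_0<1$ is essential in Lemma \ref{det} below.
\end{remark}

\subsection{The running diffusivity}

The second result makes \eqref{ode} precise, and needs no subsequence.

\begin{theorem}\label{running}
Assume \eqref{hyp}. Let $(\nu_n)$ be any sequence, and let $\tau=\tau(n)$ be a power of $2$, such that
\[
\frac{\nu_n^{2H_0}}{n\log4}\to\la,\qquad \frac{\log(1/\tau)}{n\log4}\to\theta\in(0,1),\qquad (1-\theta)\beta<\la<\infty .
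\]
Then $\bar\nu(\tau)^{2H_0}/(n\log4)\to\la-(1-\theta)\beta$. Moreover, the law of $(X_{\tau s}/r(\tau))_{s\in[0,1]}$ under $\bp^{\tau,n}_{0,0}$ converges weakly, in probability, to the standard Wiener measure.
\end{theorem}

This explains the constant in \eqref{bare}. If $\la>\beta$, a positive fraction of the bare diffusivity survives as $\theta\downarrow0$. If $\la<\beta$, that fraction tends to zero as $\theta\downarrow1-\la/\beta$, that is, at a microscopic scale.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix $Q>1$, to be chosen in Section \ref{concl}, and set $R^2=9Q(d+2Q)$. Let $L\ge2^{10}$ be a power of $2$, fixed below. For an integer \emph{level} $k\ge0$, put
\[
\tau_k=L^{-k},\quad \ell_k=\log(1/\tau_k),\quad r_k=r(\tau_k),\quad g_k=g(\tau_k),\quad \ct_k=\tau_k\mathbb Z\cap[0,1],
\]
and $\omega_k(f)=\sup_{|x-y|\le r_k}|f(x)-f(y)|$. Note that $|f(x)-f(y)|\le\omega_k(f)(1+|x-y|/r_k)$.

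\subsection{Good potentials}

The following definition involves constants $A_1,A_2,\Lambda,\eta$, which are also fixed below.

\begin{definition}\label{good}
A potential is \emph{$k$-good} if both it and its time reversal on $[0,1]$ satisfy the following conditions, for all $x,x'$ with $|x-x'|\le r_{k+1}$.
\begin{enumerate}[label=\emph{(G\arabic*)},leftmargin=*]
\item For $s,t,b\in\ct_{k+1}$ with $s+\tau_k\le t\le b\le s+3\tau_k$,
\[
\int e^{\Lambda|y-x|/r_k}P^b_{s,t}(x,dy)\le A_2,\qquad \|P^b_{s,t}(x,\cdot)-P^b_{s,t}(x',\cdot)\|\le\eta .
\]
\item For $s,b,b'\in\ct_{k+1}$ with $b,b'\in(s,s+3\tau_k]$, the function $\Theta=\log(v^b/v^{b'})(s,\cdot)$ satisfies $\omega_{k+1}(\Theta)\le A_1/2$ and $\osc\Theta\le\ka\log L$.
\item For $a\le t\le b$ in $\ct_k$ with $t-a\le\tau_k$ and $b-t\le\tau_k$, the function $y\mapsto\log\int_{B(y,r_k)}u^av^b(t,\cdot)$ has oscillation at most $A_1$.
\item For $s$ and $t=s+\tau_k$ in $\ct_k$, one has $P^t_{s,t}(x,dy)\le A_2\,u^s(t,y)\,dy\big/\int_{B(x,r_k)}u^s(t,\cdot)$.
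\end{enumerate}
\end{definition}

Let $\cv_R$ be the set of distributions $V$ on $\R\times\R^d$ such that $|\langle V,\varphi\rangle|\le R\,\ce_0(\varphi)^{1/2}$ for all $\varphi\in C_c^\infty$. The least such $R$ is denoted by $\|V\|_*$. We write $\bz^V$ for the path measure with potential $V$ and $\nu=1$. The next lemma, proved in Section \ref{app2}, says that these potentials are good with a margin.

\begin{lemma}\label{det}
The elements of $\cv_R$ are functions. For each test functional $F$, the map $V\mapsto\log\bz^V_{a,b}(F)$ is $\|\cdot\|_*$-continuous on $\cv_R$, and $\ce_0(\fm_F)$ is bounded on $\cv_R$.

There are $A_1(R)\ge1$, $A_2(R,\Lambda)$ and $L_0(R,\eta)$ such that the following holds for $L\ge L_0$ and $V\in\cv_R$. Take $(\tau_{k+1},r_{k+1},\tau_k,r_k)=(1,2,L,\sqrt L)$ and unbounded time grids. Then \emph{(G1)--(G4)} hold for almost all $x,x'$, with constants $A_1/2$, $A_2/2$, $2\Lambda$, $\eta/2$. The total variation bound holds as soon as $t-s\ge L/2$. Furthermore, $|\Theta|\le\frac\ka4\log L$, and the logarithm of the average of $u^av^b$ over the ball in \emph{(G3)} is at most $A_1/4$ in absolute value.
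\end{lemma}

We fix the constants in this order: $A_1$, then $\Lambda=4dA_1/\ka$, then $A_2$, then $\eta$ as in the next lemma, and finally $L\ge L_0$. Constants $C$ may depend on all of them.

\begin{lemma}\label{contr}
If $\eta$ is small in terms of $A_1,A_2,\Lambda$, the following holds. Let the potential be $j$-good, with $r_{j+1}\le r_j$. Let $P$ be one of the kernels in \emph{(G1)}, let $\omega_j(\Psi)\le A_1$, and put $P_\Psi f=P(fe^\Psi)/Pe^\Psi$. Then
\[
\omega_{j+1}(P_\Psi f)\le\tfrac14\omega_j(f),\qquad \omega_{j+1}(\log Pe^\Psi)\le\tfrac14A_1 .
\]
\end{lemma}

\begin{proof}
Let $|x-x'|\le r_{j+1}$. We may assume $f(x)=\Psi(x)=0$ and $\omega_j(f)=1$. By (G1), the functions $e^\Psi$ and $fe^\Psi$ have bounded second moments under $P(x,\cdot)$ and $P(x',\cdot)$. By Jensen's inequality, $Pe^\Psi$ is bounded below at $x$ and $x'$. The Cauchy--Schwarz inequality gives $|P_\Psi f(x)-P_\Psi f(x')|\le C(A_1,A_2,\Lambda)\sqrt\eta$, which proves the first bound. The second follows from $\log Pe^\Psi=\int_0^1P_{\la\Psi}\Psi\,d\la$.
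\end{proof}

\subsection{Estimates for good potentials}

We shall prove by induction that
\begin{equation}\label{ratio}
0.9\sqrt L\le r_j/r_{j+1}\le1.1\sqrt L .
\end{equation}

\begin{lemma}\label{reg}
Suppose that, for every $j\ge k$, the potential is $j$-good and \eqref{ratio} holds. Let $a<b$ be in $\ct_k$, with $b-a\le M\tau_k$, and let $\mu=\mu^{a,b}$. Let $i\ge j\ge k$ and $a\le s\le t\le b$, with $s$ dyadic. The following statements and their time reversals hold, with $C=C(M)$.
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=*]
\item If $s\in\ct_j$ and $s<b$, then $\Psi_j(s)=\log(v^b/v^{s+\tau_j})(s,\cdot)$ satisfies
\[
\osc\Psi_j(s)\le C+\ka(j-k)\log L,\qquad |\Psi_j(s,x)-\Psi_j(s,y)|\le C+A_1|x-y|/r_j .
\]
\item If $t-s\le M\tau_j$, then $\be^b_{s,x}\exp(\Lambda|X_t-x|/(2r_j))\le C$.
\item If $s\in\ct_i$ and $t-s\ge\tau_j$, then $\|P^b_{s,t}(x,\cdot)-P^b_{s,t}(y,\cdot)\|\le C4^{j-i}(1+|x-y|/r_i)$.
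\item One has $\mu_t(B(x,r_j))\le Cr_j^d(r_k/r_j)^{5\ka}$. If $t\in\ct_j$, then also $\mu_t(B(x,r_j))\ge C^{-1}r_j^d(r_j/r_k)^{5\ka}$.
\item One has $P^b_{a,a+\tau_k}(x,\cdot)\le Cr_k^{-d}\mu_{a+\tau_k}$.
\item Let $t-s\le M\tau_j$. Start the polymer at time $s$, either from $x$ with $t-s\ge2\tau_j$, or from $\mu_s(\,\cdot\,|B(x,r_j))$ with $s\in\ct_j$. Its law $m$ at time $t$ satisfies
\[
m(B(y,\la r_j))\le C\la^{d-7\ka}e^{-|y-x|/(Cr_j)},\qquad \la\le1 .
\]
\item Let $s,t\in\ct_i$ and $t-s\le M\tau_i$. There is $b'\in\ct_j\cap[t,t+3\tau_j]$, independent of the potential, such that the laws of $X|_{[s,t]}$ under $\bp^b_{s,x}$ and $\bp^{b'}_{s,x}$ are within $C2^{(j-i)/2}$ in total variation.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $s\in\ct_{j+1}$, call \emph{parent} of $s$ the time $s'\in\tau_j\mathbb Z$ with $\tau_j\le s'-s<2\tau_j$. If $s'\ge b$, then $\Psi_{j+1}(s)$ is one of the functions $\Theta$ in (G2) at level $j$. If $s'<b$, put $P=P^{s'+\tau_j}_{s,s'}$. The semigroup property gives
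\begin{equation}\label{rec}
\Psi_{j+1}(s)=\log\frac{v^{s'+\tau_j}}{v^{s+\tau_{j+1}}}(s,\cdot)+\log Pe^{\Psi_j(s')},\qquad P^b_{s,s'}=P_{\Psi_j(s')},
\end{equation}
and the first term on the right is again a function $\Theta$. The same computation between consecutive times of $\ct_k$ gives $\osc\Psi_k\le M\ka\log L$. The oscillation bound follows by induction on $j$.

Define $\Psi'_j$ by the same recursion, but with $\Psi'_k=0$. By (G2) and Lemma \ref{contr}, $\omega_j(\Psi'_j)\le\frac34A_1$. The function $e^{\Psi_j-\Psi'_j}$ is either $1$ or the image of $e^{\Psi_k}$ under $j-k$ kernels of the form $P_{\Psi'}$. Hence $\osc(\Psi_j-\Psi_j')\le C$ and $\omega_j(\Psi_j-\Psi'_j)\le C4^{k-j}$. This proves (a). It also shows that
\begin{equation}\label{cone}
\omega_j(\Psi_j)\le A_1\qquad\text{for }j\ge k+l_0,\quad l_0=l_0(M).
\end{equation}

(b) For a single step of the grid $\ct_l$, with $l\ge k$, we have $\be\exp(\Lambda|\text{increment}|/(2r_l))\le C$ uniformly in the starting point. This follows from (G1), \eqref{rec} and (a). Cut $[s,t]$ into at most $M$ steps of level $j$ and at most $2L$ steps of each level $l>j$. By Jensen's inequality and the Markov property, a step of level $l$ contributes a factor $C^{r_l/r_j}$. The product converges by \eqref{ratio}.

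(c) We may assume $i>j':=j+l_0+1$. Take successive parents of $s$ down to level $j'$. The last one is smaller than $s+3\tau_{j'}<t$. Apply Lemma \ref{contr} at each step to $P^b_{\cdot,t}f$, $|f|\le1$, using \eqref{rec} and \eqref{cone}.

(d) Let $t\in\ct_j$. By (G3), (a) and its reversal, the ratio between the largest and the smallest value of $x\mapsto\mu_t(B(x,r_j))$ is at most $CL^{2\ka(j-k)}\le C(r_k/r_j)^{5\ka}$. The average of this function over $\T^d$ is $|B(0,r_j)|$. Both bounds follow. For other $t$, apply (b) from the preceding time of $\ct_j$.

(e) Let $t=a+\tau_k$. By (G3) and (G4), $Z_{a,t}(x,y)\le Cr_k^{-d}v^t(a,x)u^a(t,y)/\cz_{a,t}$. By (a), the ratio $v^b/v^t(a,x)$ is comparable to $\cz_{a,b}/\cz_{a,t}$. Multiply by $v^b(t,y)/v^b(a,x)$.

(f) It suffices to prove $m(B(y,\la r_j))\le C\la^{d-6\ka}$, and then to interpolate with (b). In the first case, the Markov property lets us assume $s\in\ct_j$ and $t\ge s+\tau_j$. Let $t'$ be the first time of $\ct_j$ with $t'\ge t$, and let $b'=b\wedge(t'+\tau_j)$. By (a), on $[s,t']$ the density of $\bp^b_{s,x}$ with respect to $\bp^{b'}_{s,x}$ is at most $Ce^{A_1|X_{t'}-x|/r_j}$. By (b) and H\"older's inequality,
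\[
\bp^b_{s,x}(X_t\in E)\le C\,\bp^{b'}_{s,x}(X_t\in E)^{1-\ka/d}.
\]
So it is enough to get the bound $C\la^{d-5\ka}$ for the horizon $b'$. In the first case this follows from (e) and (d), applied on $[s,b']$ with $j$ in place of $k$. In the second case, let $a'=a\vee(s-\tau_j)$. By (a) and (d), the initial law is at most $Cr_j^{-d}\mu^{a',b'}_s$. Apply (d) on $[a',b']$.

(g) If $b\le t+3\tau_j$, take $b'=b$. Otherwise take $t'\in\ct_j$ with $\tau_j\le t'-t<2\tau_j$, and $b'=t'+\tau_j$. The density between the two laws is proportional to $f(X_t)$, where $f=P^{b'}_{t,t'}e^{\Psi_j(t')}$. By (a), (b), (c) and Cauchy--Schwarz, $|f(y)/f(x)-1|\le C2^{(j-i)/2}$ on $B(x,2^{i-j}r_i)$. By (b), both laws give probability at least $1-C2^{j-i}$ to this ball.
\end{proof}

We record some consequences. Use units in which $\tau_k=r_k=1$, and fix dyadic times $a<b$ in these units. Then, uniformly over potentials as in Lemma \ref{reg}:
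\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item The measures $\bz_{a,b}/\bz_{a,b}(X_a\in[0,1]^d)$ are relatively compact, and each test functional has mass bounded above and below. Convergence of these measures extends to functionals localized at any other time. This follows from (b), (d) and Kolmogorov's criterion.
\item For each test functional $F$, the measures $\fm_F$ are uniformly diffuse, by (b) and (d).
\item For dyadic $s<t$, the functions $P^b_{s,t}f$ with $|f|\le1$ are equicontinuous, by (c). With (b), this shows that the maps $x\mapsto\bp^b_{s,x}$ are equicontinuous for the weak topology.
\end{enumerate}

\subsection{Typical potentials}

Let $\cw_k$ be the set of $\xi$ such that $\xi+h$ is $j$-good for all $j\ge k$ and all $\|h\|_{\rm CM}\le1$. This set is closed. It is invariant under spatial translations and under the symmetries of the cube. Let $\chi_k$ be its cutoff. Then $\chi_k=1$ on $\cw_k$, and $\xi$ is $j$-good for all $j\ge k$ whenever $\chi_k>0$.

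A \emph{blow-up sequence} is a sequence of triples $(n,\nu,k)$ such that \eqref{ratio} holds for $j\ge k$, and $r_k\to0$, $g_k\to0$, $\PP(\cw_k)\to1$. In the units $\tau_k=r_k=1$, let $z(T)$ be a median of $\bz_{0,T}(X_0\in[0,1]^d)$, with $z(0)=1$.

\begin{proposition}\label{typ}
Along a blow-up sequence, in these units, the following holds for all dyadic $a<b$. In probability, $\bz_{a,b}/z(b-a)\to\bz^0_{a,b}$ and $\bp^b_{a,0}\to\mathbf W^1_{a,0}$. Consequently, $\bar\nu(T\tau_k)/\bar\nu(\tau_k)\to1$ for every dyadic $T>0$.
\end{proposition}

\begin{proof}
By stationarity, (K1)--(K3) hold on any fixed interval with probability tending to one. Let $F$ be a test functional, let $m$ be a median of $\log\bz_{a,b}(F)$, and put $Y=\tanh(\log\bz_{a,b}(F)-m)$. By \eqref{var}, (K2) and Lemma \ref{energy},
\begin{equation}\label{conc}
\|\chi_kY-\E\chi_kY\|_2\le Cg_k+C\,\PP(\cw_k^c)^{1/2}.
\end{equation}
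Thus $\log\bz_{a,b}(F)-m\to0$ in probability. By (K1), along a subsequence, every $\bz_{a,b}/z(b-a)$ converges in probability to a deterministic measure. This limit is invariant under translations and under the symmetries of the cube. By the choice of $z$, its marginals are Lebesgue measure.

Choose a sequence of realizations along which these convergences hold. By (K3), for bounded continuous $f$ the functions $P^b_{s,t}f$ have locally uniform limit points. The Markov property at dyadic times therefore passes to the limit. By translation invariance, the limit has independent increments.

The forward kernels do not depend on $a$, and the backward kernels do not depend on $b$. Hence the limiting law of $X_t-X_s$ depends on neither. By stationarity of the noise, it depends only on $t-s$. The paths are continuous and their law has cubic symmetry, so the limit is a Brownian motion with covariance $\sigma^2I$, for some $\sigma\ge0$.

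By (K3), $\bp^b_{a,0}$ converges to the law of this Brownian motion. Now \eqref{defr} gives $(1+2\sigma^2)^{-d/2}=3^{-d/2}$, so $\sigma=1$. The last assertion follows from \eqref{defr} at time $T\tau_k$.
\end{proof}

\subsection{Induction on scales}

Let $N=N(n)$ be the smallest level with $\tau_N\le n^{-2}4^{-n}$. We call $k\le N$ \emph{admissible} if
\begin{equation}\label{adm}
\ell_j/Q\le g_j^{-2}\le Q\ell_j\qquad\text{for }k\le j\le N .
\end{equation}

\begin{proposition}\label{ind}
There is $k_0$, independent of $n$ and $\nu$, with the following property. Let $k\ge k_0$, and suppose that $k=N$ or that $k+1$ is admissible. Then \eqref{ratio} holds for all $j\ge k$, and
\begin{equation}\label{prob}
\PP(\cw_k^c)\le2e^{-2Q\ell_k}.
\end{equation}
Moreover, $\bar\nu(\tau_j)/\nu\to1$ as $n\to\infty$, uniformly in $\nu$ and $j\ge N$.
\end{proposition}

\begin{proof}
\emph{Step 1: the level $N$.} The field $\xi$ has variance at most $C16^n$, and the mean of its supremum over $[0,1]\times\T^d$ is at most $C\sqrt n\,4^n$. So, outside an event of probability $e^{-n^2/C}$, we have $|\xi+h|\le n4^n$ there for all $\|h\|_{\rm CM}\le1$. All Feynman--Kac weights over times at most $3\tau_N$ are then $1+O(1/n)$. This gives the last assertion and \eqref{ratio} for $j\ge N$. Together with Lemma \ref{det} for $V=0$, it gives \eqref{prob} for $k=N$.

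\smallskip
\emph{Step 2: reduction to a local event.} It remains to pass from $k+1$ to $k$ when $k$ is large. If this were impossible, there would be a sequence of triples $(n,\nu,k)$, with $k\to\infty$ and $k+1$ admissible, for which the conclusions hold at $k+1$ but not at $k$. Then $(n,\nu,k+1)$ is a blow-up sequence. We use the units $\tau_{k+1}=r_{k+1}=1$. By Proposition \ref{typ}, $r_k\to\sqrt L$. So \eqref{ratio} holds for $j=k$, and we must have
\begin{equation}\label{fail}
\PP(\cw_{k+1}\setminus\cw_k)>e^{-2Q\ell_k}.
\end{equation}

Say that a potential has a \emph{defect} at $x$, for a given choice of times and of time direction, if one of the following fails there: (G1), (G4), the inequality $|\Theta(x)-\Theta(x')|\le A_1/2$, or
\[
\Big|\Theta(x)-\log\frac{z(b-s)}{z(b'-s)}\Big|\le\frac\ka2\log L,\qquad
\Big|\log\frac{\int_{B(x,r_k)}u^av^b(t,\cdot)}{|B(x,r_k)|\,z(b-a)}\Big|\le\frac{A_1}2 .
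\]
A potential without defects is $k$-good. Cover the torus by balls of radius $r_k$. There are at most $Ce^{(1+d/2)\ell_k}\le e^{d\ell_k}$ choices of a ball, of times and of a direction. By \eqref{fail} and \eqref{adm}, for one choice the event
\[
E=\{\xi\in\cw_{k+1}:\ \xi+h\text{ has a defect in the ball for some }\|h\|_{\rm CM}\le1\}
\]
has probability at least $e^{-(d+2Q)\ell_k}\ge\exp(-R^2/(9g_{k+1}^2))$. After a translation, a possible reversal and an extraction, the ball is centered at $0$ and the times are fixed integers.

By Proposition \ref{typ}, there are sets $G\subset\cw_{k+1}$ with $\PP(G)\ge\frac12$ on which $\bz_{a,b}/z(b-a)\to\bz^0_{a,b}$ uniformly, for the finitely many intervals involved. By isoperimetry, some point of $E$ is within distance $R/(2g_{k+1})$ of $G$. We thus obtain deterministic potentials
\[
\xi'\in G,\qquad \xi''=\xi'+h,\qquad \|h\|_{\rm CM}\le R/g_{k+1},
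\]
which are both $j$-good for all $j\ge k+1$, while $\xi''$ has a defect in the ball.

\smallskip
\emph{Step 3: the limit along $\xi''$.} Let $\ep\to0$ denote $r_{k+1}$ in the original units. By \eqref{var}, $|\langle h,\fm\rangle|\le R\,\ce_\ep(\fm)^{1/2}$. By Lemma \ref{energy}(b), a subsequence of $h$ converges in distributions to some $V\in\cv_R$. Moreover,
\begin{equation}\label{pair}
\langle h,\fm'\rangle\to\langle V,\fm\rangle\quad\text{whenever uniformly diffuse measures $\fm'$ converge to $\fm$.}
\end{equation}
To see this, approximate $\fm$ by a smooth compactly supported $\varphi$, and use $\ce_\ep(\fm'-\varphi)\to\ce_0(\fm-\varphi)$.

Let $V'$ be a mollification of $V$, which is smooth and bounded. Let $F$ be a test functional. Write $\fm'$ and $\fm''$ for the occupation measures \eqref{occ} of the potentials $\xi'+V'$ and $\xi''$. Two applications of Jensen's inequality give
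\begin{equation}\label{jensen}
\langle h-V',\fm'\rangle\le\log\frac{\bz^{\xi''}_{a,b}(F)}{\bz^{\xi'+V'}_{a,b}(F)}\le\langle h-V',\fm''\rangle .
\end{equation}
Since $\xi'\in G$, the denominator divided by $z(b-a)$ tends to $\bz^{V'}_{a,b}(F)$, and $\fm'$ tends to the corresponding occupation measure. By (K2), both $\fm'$ and $\fm''$ are uniformly diffuse, and $\fm''$ does not depend on $V'$. By \eqref{pair} and Lemma \ref{det}, all limit points of the two outer terms in \eqref{jensen} are bounded by $C\|V-V'\|_*$, with $C$ independent of $V'$. Letting $V'\to V$, we get
\begin{equation}\label{limV}
\bz^{\xi''}_{a,b}/z(b-a)\longrightarrow\bz^V_{a,b}.
\end{equation}

\smallskip
\emph{Step 4: there is no defect.} All objects now refer to $\xi''$. By (K3) and \eqref{limV}, the kernels $P^b_{s,t}(x,\cdot)$ converge weakly, locally uniformly in $x$, to continuous versions of the kernels of $V$. These versions satisfy the bounds of Lemma \ref{det} at every point. We check each type of defect.

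The exponential moment in (G1) converges, since Lemma \ref{reg}(b) at level $k+1$ gives uniform integrability. For the total variation in (G1), write $P^b_{s,t}f=P^b_{s,s'}(P^b_{s',t}f)$ with $s'=s+L/2$. The inner functions are equicontinuous for $|f|\le1$. So the upper limit of the total variation is at most the total variation for $V$ at time $s'$, which is at most $\eta/2$.

The integrals in (G3), divided by $z(b-a)$, converge by \eqref{limV}.

The function $e^\Theta$ is the density between the marginals of $\bz_{s,b}$ and $\bz_{s,b'}$ at time $s$. It equals $P^{b'}_{s,s'}(v^b/v^{b'}(s',\cdot))$ with $s'=s+1/L$. By Lemma \ref{reg}(a) and (K3), $\Theta$ is equicontinuous. Hence $\Theta-\log(z(b-s)/z(b'-s))$ converges locally uniformly to the function $\Theta$ of $V$.

Finally, let $f$ be the density of $P^t_{s,t}(x,\cdot)$ with respect to $u^s(t,y)dy/z(L)$. By Lemma \ref{reg}(e), it is the image of a bounded function under the backward kernel from $t$ to $s+1$. So $f$ is bounded and equicontinuous. By Lemma \ref{reg}(b) and the lower bound in (d), it is uniformly small at infinity. It therefore converges uniformly, and (G4) holds eventually.

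In view of the margins in Lemma \ref{det}, $\xi''$ eventually has no defect in the ball. This is a contradiction.
\end{proof}

\subsection{The flow of the coupling}

Proposition \ref{ind} applies as long as \eqref{adm} holds. The next result will allow us to maintain this condition.

\begin{proposition}\label{flow}
For every $\delta>0$ there is $k_\delta\ge k_0$, independent of $n$ and $\nu$, such that
\begin{equation}\label{floweq}
\big|g_k^{-2}-g_K^{-2}-\beta(\ell_k-\ell_K)\big|\le\delta\ell_k
\end{equation}
whenever $K\ge k_\delta$ is admissible and $K\le k\le N$.
\end{proposition}

\begin{proof}
Fix a small $\ep>0$. We show that if $k-K\le\ep k$, the left side of \eqref{floweq} is at most $(C\ep^{3/2}+o(1))\ell_k$. Here $o(1)$ refers to $K\to\infty$, uniformly in the other parameters, and $C$ does not depend on $\ep$. This is enough: a general range of levels splits into such windows with geometrically decreasing endpoints, and the errors add up to $(C\sqrt\ep+o(1)/\ep)\ell_k$.

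By \eqref{adm} and Proposition \ref{ind}, $g_l^2\le C/k$ for all $l\ge K$, and $g_l^2\ge1/(Ck)$ for $K\le l\le k$. Any choice of levels in $[K,k]$ gives a blow-up sequence. Put $\chi=\chi_K$, $b=\tau_K$ and $\mu=\mu^{0,b}$. We regard $\mu$ as a probability measure on paths modulo $\mathbb Z^d$. Below, $\tau\in[\tau_k,\tau_K]$ is a power of $2$, the level $j$ is defined by $\tau_j\le\tau<\tau_{j-1}$, and $t\in[0,b)$ is a multiple of $\tau$.

\smallskip
\emph{Step 1: an exact identity.} Define
\[
S(\tau)=\frac1{d\,b}\sum_t\E\big[\chi^3\mu(|X_{t+\tau}-X_t|^2)\big],
\]
and the conditional mean increments
\[
J^+(x)=\mu(X_{t+\tau}-X_t\,|\,X_t=x),\qquad J^-(x)=\mu(X_t-X_{t-\tau}\,|\,X_t=x).
\]
By the Markov property, for $2\tau\le b$,
\begin{equation}\label{qv}
S(2\tau)-S(\tau)=\frac2{d\,b}\sum_{t/\tau\text{ odd}}I(\tau,t),\qquad I(\tau,t)=\E\Big[\chi^3\int_{\T^d}J^-\cdot J^+\,d\mu_t\Big].
\end{equation}

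Let $i=k+\lceil2\log_2k\rceil$ and $\bar\mu=\mu_t(B(0,r_i))/|B(0,r_i)|$. On $\{\chi>0\}$, Lemma \ref{reg}(b), (c) and Cauchy--Schwarz give $|J^\pm|\le Cr_j$ and $\omega_i(J^\pm)\le Cr_jk^{-2}$. Replace $J^-\cdot J^+$ by its average over balls of radius $r_i$, and use spatial stationarity. This yields
\begin{equation}\label{smear}
I(\tau,t)=\E\big[(\chi\bar\mu)\,(\chi J^-(0))\cdot(\chi J^+(0))\big]+O(r_j^2k^{-2}).
\end{equation}

\smallskip
\emph{Step 2: the weight $\bar\mu$.} We claim that
\begin{equation}\label{weight}
\|\chi\bar\mu-1\|_2\le C\sqrt\ep+o(1).
\end{equation}
Let $\fm^x$ be the occupation measure of $\mu$ conditioned on $X_t\in B(x,r_i)$. Then $D\log\bar\mu$ is the difference between $\fm^0$ and a convex combination of the $\fm^x$.

By Lemma \ref{reg}(f), the slice of $\fm^x$ at time $\sigma$ is diffuse at scale $r_l$ if $2\tau_l<|\sigma-t|\le2\tau_{l-1}$ with $l\le i$. It is diffuse at scale $r_i$ if $|\sigma-t|\le2\tau_i$. In the energy, apply Lemma \ref{energy}(a) to whichever of the two times is farther from $t$. This gives
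\[
\ce_1(\fm^x)\le C\sum_{l=K}^i\tau_l^{2H_0}r_l^{-4H_0}=C\sum_{l=K}^ig_l^2\le C\ep+o(1).
\]
Also $\bar\mu\le Ce^{\ell_i-\ell_K}$ on $\{\chi>0\}$, by Lemma \ref{reg}(d). So $\|\bar\mu\,|D\chi|\,\|_2\to0$ by \eqref{prob}. The Poincar\'e inequality now gives
\[
\|\chi\bar\mu-\E\chi\bar\mu\|_2\le(C\sqrt\ep+o(1))\|\chi\bar\mu\|_2+o(1).
\]
Since $\E\chi\bar\mu=\E\chi\to1$ by stationarity, \eqref{weight} follows.

By Lemma \ref{reg}(g) and Proposition \ref{typ}, we also have the following fact, whatever the distance from $t$ to $b$:
\begin{equation}\label{bm}
\text{in the units $(\tau,r(\tau))$, the polymer $\bp^b_{t,0}$ converges in probability to Brownian motion}
\end{equation}
on bounded time intervals contained in $[t,b]$. Apply the averaging of Step 1 to the function $x\mapsto\be^b_{t,x}|X_{t+\tau}-x|^2$. Using \eqref{weight}, \eqref{bm} and Lemma \ref{reg}(b), we obtain
\begin{equation}\label{Snu}
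S(\tau)=(1+o(1))\,\bar\nu(\tau).
\end{equation}

\smallskip
\emph{Step 3: the size of $J^\pm$.} The derivative $DJ^+(0)$ is the vector-valued measure $d\sigma\,m_\sigma$, where
\[
m_\sigma=\be^b_{t,0}\big[X_{t+\tau}-J^+(0)\,;\,X_\sigma\in\cdot\,\big],\qquad t<\sigma\le b .
\]
Let $\chi>0$ and $2\tau_l<\sigma-t\le2\tau_{l-1}$. By Lemma \ref{reg}(b), (f) and H\"older's inequality, $m_\sigma/r_j$ is diffuse at scale $r_l$. We claim that
\begin{equation}\label{decay}
\|m_\sigma\|\le Cr_j2^{-|l-j|}.
\end{equation}
This is clear if $|l-j|\le2$. If $l<j-2$, write
\[
m_\sigma=\int P^b_{t,t+\tau}(0,dy)\,(y-J^+(0))\big[P^b_{t+\tau,\sigma}(y,\cdot)-P^b_{t+\tau,\sigma}(0,\cdot)\big]
\]
and use Lemma \ref{reg}(b), (c). If $l>j+2$, let $s=t+2\tau_{l-1}$ and $f(y)=\be^b_{s,y}X_{t+\tau}$. Then $\|m_\sigma\|\le2\,\be^b_{t,0}|f(X_s)-f(0)|$, and $\omega_l(f)\le Cr_j2^{j-l}$ as in Step 1. This proves \eqref{decay}.

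By Lemma \ref{energy}(a), the part of $DJ^+(0)$ indexed by $l$ has norm at most $Cr_jg_l2^{-|l-j|/2}$. The same holds for $J^-$. Moreover $\E[\chi J^\pm(0)]=0$, by the symmetry $x\mapsto-x$. The Poincar\'e inequality and \eqref{prob} give $\|\chi J^\pm(0)\|_4\le Cr_jk^{-1/2}$. By \eqref{smear} and \eqref{weight},
\begin{equation}\label{crude}
|I(\tau,t)|\le Cr_j^2/k .
\end{equation}
Together with \eqref{qv} and \eqref{Snu}, this shows that
\begin{equation}\label{slow}
\bar\nu(\tau)=(1+O(\ep)+o(1))\,\bar\nu(\tau_k).
\end{equation}

\smallskip
\emph{Step 4: the leading term.} Call $(\tau,t)$ \emph{interior} if $\tau\ge n4^{-n}$ and $\min(t,b-t)\ge\sqrt k\,\tau$. Consider interior pairs, in the units $(\tau,r(\tau))$ with time origin $t$. By \eqref{bm}, $m_\sigma$ converges in probability to $-(\sigma\wedge1)\nabla p_\sigma(y)\,dy$. For $J^-$, the limit at time $-\sigma$ is $(\sigma\wedge1)\nabla p_\sigma(y)\,dy$.

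Let $\fm^\pm_M$ be these limits, restricted to $\sigma\in[1/M,M]$. On this range the convergence holds in energy, by Lemma \ref{energy}(b). The remaining times are controlled by Step 3. The Poincar\'e inequality therefore gives
\[
\lim_{M\to\infty}\limsup_{K\to\infty}\ g(\tau)^{-1}\big\|\chi J^\pm(0)-\langle\xi,\fm_M^\pm\rangle\big\|_4=0 .
\]
In the present units the mollification scales tend to $0$ and the period tends to infinity. So, in the same double limit, $g(\tau)^{-2}\,\E[\langle\xi,\fm^-_M\rangle\cdot\langle\xi,\fm^+_M\rangle]$ tends to
\[
-\int_0^\infty\!\!\int_0^\infty(\sigma\wedge1)(\sigma'\wedge1)(\sigma+\sigma')^{2H_0-2}\iint\nabla p_\sigma(y)\cdot\nabla p_{\sigma'}(y')\,\gamma_0(y-y')\,dy\,dy'\,d\sigma\,d\sigma' .
\]
We have $(p_T*\gamma_0)(0)=c_\alpha T^{-2H_0}$. With $T=\sigma+\sigma'$, the spatial integral is $-2\partial_T(c_\alpha T^{-2H_0})=4H_0c_\alpha T^{-2H_0-1}$. Furthermore,
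\[
\int_0^\infty\!\!\int_0^\infty\frac{(\sigma\wedge1)(\sigma'\wedge1)}{(\sigma+\sigma')^3}\,d\sigma\,d\sigma'=\int_0^1\!\!\int_0^1\frac{ds\,ds'}{2(s+s')}=\log2 .
\]
By \eqref{smear} and \eqref{weight}, in the original units, interior pairs satisfy
\begin{equation}\label{lead}
I(\tau,t)=-\big(4H_0c_\alpha\log2+O(\sqrt\ep)+o(1)\big)\,\tau\,\bar\nu(\tau)^{1-2H_0}.
\end{equation}

\smallskip
\emph{Step 5: summation.} There are $O(\log n)$ values of $\tau$ below $n4^{-n}$, and they occur only if $k$ is comparable to $n$. For the other $\tau$, the proportions of non-interior $t$ add up to $O(\log k)$. By \eqref{crude}, non-interior pairs contribute $o(\bar\nu(\tau_k))$ to the sum of \eqref{qv} over $\tau$. There are $(\ell_k-\ell_K)/\log2$ values of $\tau$, each with $b/(2\tau)$ terms. By \eqref{Snu}, \eqref{slow} and \eqref{lead},
\[
\bar\nu(\tau_k)-\bar\nu(\tau_K)=\Big(\frac{4H_0c_\alpha}{d}+O(\sqrt\ep)\Big)\bar\nu(\tau_k)^{1-2H_0}(\ell_k-\ell_K)+o(\bar\nu(\tau_k)).
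\]
Since $g^{-2}=\bar\nu^{2H_0}$, the mean value theorem and \eqref{slow} give $g_k^{-2}-g_K^{-2}=(\beta+O(\sqrt\ep))(\ell_k-\ell_K)+o(\ell_k)$, as required.
\end{proof}

\subsection{Conclusion: proof of Theorem \ref{main}}\label{concl}

\emph{Choice of $\nu_n$.} Take $Q=4\max(\beta,1/\beta)$ and $k_*=\max(k_{\beta/4},10)$. Put $y_j=g_j^{-2}/(\beta\ell_j)$. For large $n$, let $\nu$ range over the interval on which $\nu^{2H_0}/(\beta\ell_N)\in[\frac13,3]$.

Let $U^+$ be the set of $\nu$ for which there is $k\in[k_*,N]$ with $y_k>2$ and $\frac14<y_j<4$ for all $k\le j\le N$. Define $U^-$ in the same way with $y_k<\frac12$. These sets are relatively open, and each contains an endpoint by the last assertion of Proposition \ref{ind}. They are disjoint. Indeed, if $y_k>2$ and $y_{k'}<\frac12$, then
\[
(g_k^{-2}-\beta\ell_k)-(g_{k'}^{-2}-\beta\ell_{k'})>\tfrac\beta2\max(\ell_k,\ell_{k'}),
\]
which contradicts \eqref{floweq}. By connectedness, there is $\nu_n\notin U^+\cup U^-$.

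For this choice, $y_N\in[\frac12,2]$. Suppose that $y_j\in[\frac12,2]$ for $k<j\le N$, where $k\ge k_*$. Proposition \ref{ind} gives \eqref{ratio} at level $k$, so $y_k/y_{k+1}\in[0.9^4,1.1^5]$ and $y_k\in(\frac14,4)$. Since $\nu_n\notin U^\pm$, we get $y_k\in[\frac12,2]$. Thus $k_*$ is admissible, and \eqref{prob} holds for $k_*\le k\le N$. Taking $K=\max(k_\delta,k_*)$ in \eqref{floweq} yields
\begin{equation}\label{af}
g_k^{-2}/(\beta\ell_k)\to1\quad\text{as }k\to\infty,\text{ uniformly in $n$ with }N(n)\ge k .
\end{equation}
For $k=N$ this is \eqref{bare}.

\smallskip
\emph{Choice of $c_n$ and $\zeta_n$.} We now use the original units. Fix a dyadic $t$, a test functional $F$, and a level $k\ge k_*$ with $t\in\ct_k$. The number $r_k$ is bounded above and below uniformly in $n$. So (K1)--(K3) hold on $\{\chi_k>0\}$, with constants depending on $k$ but not on $n$.

Apply the argument of \eqref{conc} to $\tanh((\log\bz^n_{0,t}(F)-m)/M)$. The bound becomes $C_k/M+C\PP(\cw_k^c)^{1/2}$. Taking $k$ and then $M$ large shows that $\log\bz^n_{0,t}(F)$ is tight around its median. Let $f_n(t)$ be a median of $\log\cz^n_{0,t}$. By (K1), both $\log\cz^n_{0,t}-f_n(t)$ and $\log\bz^n_{0,t}(F)-f_n(t)$ are tight.

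Let $\delta>0$ be dyadic with $t+2\delta\le1$. Write each factor in
\[
\frac{\cz_{0,t+2\delta}\,\cz_{\delta,t+\delta}}{\cz_{0,t+\delta}\,\cz_{\delta,t+2\delta}}
\]
as an integral at time $\delta$. By Lemma \ref{reg}(a), this ratio is bounded above and below on $\cw_k$ for large $k$. By stationarity, $f_n(t+2\delta)-2f_n(t+\delta)+f_n(t)$ is bounded in $n$. Let $c_nt-\log\zeta_n$ be the affine function that agrees with $f_n$ at $\frac12$ and $1$. Then $f_n(t)-c_nt+\log\zeta_n$ is bounded in $n$ for every dyadic $t\in(0,1]$. Hence the variables
\[
\Xi_n=\log\big(\zeta_ne^{-c_nt}\bz^n_{0,t}(F)\big)
\]
are tight. So are the random measures $\zeta_ne^{-c_nt}\bz^n_{0,t}$, by (K1).

\smallskip
\emph{Proof of \emph{(i)}.} We use a compactness argument of the type introduced in \cite{DMN}. Regard $Y_n=\chi_k\tanh\Xi_n$ as a function of $\dw$. Its derivative has two terms. The one containing $D\chi_k$ has $L^2$ norm at most $\PP(\cw_k^c)^{1/2}$. The other is a bounded multiple of a mollified occupation measure. By (K2) and Lemma \ref{energy}(b), it lies in a compact subset $\mathcal K_k$ of the Hilbert space of $\dw$, independent of $n$.

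Let $\Pi_l$ be the projection on the first $l$ vectors of an orthonormal basis of this space, and let $\mathcal F_l$ be generated by the corresponding Gaussian coordinates. The Poincar\'e inequality in the other coordinates gives
\[
\|Y_n-\E[Y_n|\mathcal F_l]\|_2\le\sup_{\fm\in\mathcal K_k}|\fm-\Pi_l\fm|+\PP(\cw_k^c)^{1/2}.
\]
For fixed $k$ and $l$, the variables $\E[Y_n|\mathcal F_l]$ are bounded in the Gaussian Sobolev space $H^1$ of $\R^l$, so they are relatively compact in $L^2$. Letting $l\to\infty$ and then $k\to\infty$ shows that $(\tanh\Xi_n)$ is totally bounded in $L^2$. With tightness, $(\Xi_n)$ is relatively compact for convergence in probability.

A diagonal extraction over $t$ and a countable determining family of $F$ proves the convergence of the path measures. The statement on $u^n$ follows from the Feynman--Kac formula
\[
\int_{\T^d}u^n_t\varphi=\zeta_ne^{-c_nt}\,\bz^n_{0,t}\big(\psi(X_0)\varphi(X_t);X_0\in[0,1)^d\big).
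\]

\smallskip
\emph{Proof of \emph{(ii)}.} The identity holds for $\bz^n_{0,t}$ with $\rho_n*h$ in the exponent, and $\rho_n*h\to h$ uniformly. The function $h$ belongs to the Cameron--Martin space of $\dw$, so the shift preserves convergence in probability.

\smallskip
\emph{Proof of \emph{(iii)}.} The total mass is finite and positive, by tightness of its logarithm. The two bounds in Lemma \ref{reg}(d) hold with probability arbitrarily close to one. They pass to the limit and give the absence of atoms and the full support.

Suppose the profile were a deterministic measure $m$. Apply (ii) with $h(s,x)=\varphi(x)\theta(s)$, where $\theta$ approximates the Dirac mass at $t$ from the left. By continuity of the paths, $e^\varphi m$ would be proportional to $m$ for every smooth $\varphi$. This is impossible since $m$ has full support.

\smallskip
\emph{Proof of \emph{(iv)}.} Let $\Phi$ be bounded and Lipschitz. By (K3), on $\cw_k$ the quantity $\be^{t,n}_{0,0}\Phi$ is uniformly close to $\bz^n_{0,t}(f(X_0)\Phi)/\bz^n_{0,t}(f(X_0))$ when $f$ is supported near $0$. So the polymers converge by (i).

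Any sequence $(n,\nu_n,k)$ with $k\to\infty$ and $k\le N(n)$ is a blow-up sequence. By \eqref{prob}, Lemma \ref{reg}(g) and Proposition \ref{typ}, the law of $(X_{\tau_ks}/r_k)_{s\le L}$ under $\bp^{t,n}_{0,0}$ tends in probability to Wiener measure as $k\to\infty$, uniformly in such $n$. By \eqref{af}, we may replace $r_k$ by $\tau_k^{1/2}(\beta\ell_k)^{1/(4H_0)}$. Now let $n\to\infty$ first. This proves (iv) along $\tau=\tau_k$, and Brownian scaling gives it for $\tau\in[\tau_k,L\tau_k]$. \qed

\section{Proof of Theorem \ref{running}}\label{sec:proof2}

Choose $Q$ such that $(\la-(1-\theta')\beta)/\theta'\in[4/Q,Q/4]$ for all $\theta'\in[\theta,1]$. Let $k$ be the level with $\tau_k\le\tau<\tau_{k-1}$. For large $n$, the level $N$ is admissible. Suppose that $j+1$ is admissible, with $j\ge k$. Proposition \ref{flow} gives, uniformly in $j$,
\[
g_{j+1}^{-2}=\nu_n^{2H_0}-\beta(\ell_N-\ell_{j+1})+o(n).
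\]
Thus $g_{j+1}^{-2}/\ell_{j+1}\in[3/Q,Q/3]$. By \eqref{ratio}, which Proposition \ref{ind} provides at level $j$, this level is admissible too.

It follows that $k$ is admissible and that $g_k^{-2}/(n\log4)\to\la-(1-\theta)\beta$. In particular, $(n,\nu_n,k)$ is a blow-up sequence. Since $\tau/\tau_k$ takes finitely many values, both assertions follow from Proposition \ref{typ}. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{energy}}\label{app1}

Choose $\theta>1$ such that $\theta\alpha<1-9\ka$ and $\theta(2-2H_0)<1$. Let $m$ be diffuse at scale $1$ around $0$. Consider a box centered at $y$, with sides $2^{-l_1},\dots,2^{-l_d}\le1$. Covering it by balls of radius $2^{-\max l_i}$ shows that its mass is at most
\[
C\,2^{9\ka\max l_i-\sum l_i}\,e^{-|y|/C}.
\]
We have $\gamma_r(x)\le C\prod_i\operatorname{dist}(x_i,r^{-1}\mathbb Z)^{-\alpha}$. In each unit cube, decompose dyadically according to the distances to the singular hyperplanes. The series converges since $1-\theta\alpha>9\ka$. Summing over the cubes gives
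\[
\sup_{r\in[0,1]}\sup_x\int\gamma_r(x-y)^\theta\,|m|(dy)\le C .
\]
This yields (a), by scaling.

For (b), truncate the kernel of $\ce_{r'}$ at height $M$. By the last bound, this changes the energy by at most $CM^{1-\theta}$. The truncated kernels are bounded and continuous, and they converge locally uniformly. Since the measures are tight, the truncated energies converge. \qed

\subsection{Proof of Lemma \ref{det}}\label{app2}

Constants here depend on $R$ but not on $L$. By \eqref{crit}, $\cv_R$ is invariant under $V\mapsto\la^2V(\la^2t,\la x)$. Define $p,q>2$ by $1/p=1-H_0$ and $1/q=1-H_1$, so that $d/(2q)=H_0$. Let $I_\sigma$ denote convolution with $|t|^{\sigma-1}$ on $\R$.

\smallskip
\emph{Step 1: integrability.} By Fourier transform, each $V\in\cv_R$ is obtained from some $f\in L^2(\R^{d+1})$, with $\|f\|_2\le C\|V\|_*$, by applying $I_{H_i-1/2}$ in the $i$-th variable for $i=0,\dots,d$. Let $\bar f(t)=\|f(t,\cdot)\|_2$. The Hardy--Littlewood--Sobolev and Minkowski inequalities give
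\[
w(t):=\|V(t,\cdot)\|_q\le CI_{H_0-1/2}\bar f(t),\qquad \|w\|_p\le C\|V\|_* .
\]
Until Step 5, assume that $V$ is smooth with bounded derivatives of all orders. Put $Y^b(s)=\int_s^bp_{t-s}*V(t)\,dt$. Under $\mathbf W^1_{s,x}$, It\^o's formula gives
\begin{equation}\label{ito}
\int_s^bV(t,X_t)\,dt=Y^b(s,x)+\mathcal M,\qquad \mathcal M=\int_s^b\nabla Y^b(t,X_t)\cdot dX_t .
\end{equation}

\smallskip
\emph{Step 2: exponential moments of $\mathcal M$.} Heat kernel smoothing gives
\[
\|\nabla Y^b(t)\|_{2q}\le CI_{(1-H_0)/2}w(t)\le CI_{H_0/2}\bar f(t).
\]
By O'Neil's inequality \cite{ON}, $I_{H_0/2}$ maps $L^2(\R)$ into the Lorentz space $L^{2p,2}$. So $G(t)=\|\nabla Y^b(t)\|_{2q}^2$ satisfies
\[
\|G\|_{p,1}:=\int_0^\infty|\{G>y\}|^{1/p}\,dy\le C\|V\|_*^2 .
\]
For an interval $J$ starting at $s'$, and any $x$,
\[
\mathbf W^1_{s',x}\Big(\int_J|\nabla Y^b|^2(t,X_t)\,dt\Big)\le C\int_J(t-s')^{-H_0}G(t)\,dt\le C\|G\mathbf 1_J\|_{p,1}.
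\]
By Minkowski's inequality, $\sum_J\|G\mathbf 1_J\|_{p,1}^p\le\|G\|_{p,1}^p$ for disjoint intervals. Here $p<\infty$ because $H_0<1$. Given $\la>0$, we can thus split $[s,b]$ into at most $C(\la)$ intervals on which the above expectation is at most $1/(2\la)$.

Khasminskii's lemma states that a non-negative additive functional whose expectation is at most $\frac12$ from every starting point and time has exponential moment at most $2$. Applying it on each interval, we find that $\langle\mathcal M\rangle$ has bounded exponential moments of every order. Hence
\begin{equation}\label{expM}
\mathbf W^1_{s,x}(e^{\la\mathcal M})\le C(\la),\qquad\la\in\R,
\end{equation}
uniformly in $s,b,x$. It follows that $\log v^b=Y^b+O(1)$. Also, the density of $\bp^b_{s,x}$ with respect to $\mathbf W^1_{s,x}$, which is $e^{\mathcal M}/\mathbf W^1_{s,x}(e^{\mathcal M})$, has bounded positive and negative moments of every order.

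\smallskip
\emph{Step 3: condition \emph{(G1)}.} The exponential moment follows from Step 2 and Cauchy--Schwarz.

Consider two polymers at distance at most $\sqrt\sigma$. After time $\sigma$, the negative moment bound shows that both densities exceed $c\sigma^{-d/2}$ on a common set of volume $c\sigma^{d/2}$. So they can be coupled with probability at least $c'>0$. Start from two points at distance at most $2$, and attempt this coupling between the times $s+M^l$ and $s+M^{l+1}$, for $0\le l<l_1$. By the second moment bound, each attempt starts too far apart with probability at most $C/M$. The total variation is therefore at most $2(1-c')^{l_1}+Cl_1/M$ once $t-s\ge M^{l_1}$. Choose $l_1$, then $M$, then $L_0$ large.

\smallskip
\emph{Step 4: conditions \emph{(G2)--(G4)}.} We have $\Theta=\int_{b'}^bp_{t-s}*V(t)\,dt+O(1)$, where $1\le t-s\le3L$ in the integral. By H\"older's inequality, this integral and its gradient are bounded respectively by
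\[
C\int_1^{3L}\sigma^{-H_0}w(s+\sigma)\,d\sigma\le C(\log3L)^{H_0},\qquad C\int_1^\infty\sigma^{-H_0-1/2}w(s+\sigma)\,d\sigma\le C .
\]
Since $H_0<1$, this proves the bounds on $\Theta$, with $A_1$ independent of $L$.

For the other two conditions, rescale so that $\tau_k=r_k=1$. For $m\ge q$ and $b-t\le1$,
\[
\|Y^b(t)\|_m\le\int_0^1\sigma^{-H_0+d/(2m)}w(t+\sigma)\,d\sigma\le Cm^{H_0}.
\]
Thus $Y^b(t)$ has bounded exponential moments of every order on unit balls. The same holds for the reversed function associated with $u^a$. Cauchy--Schwarz and Jensen's inequality now bound the averages in (G3) from above and below.

By Step 2, $\|Z_{0,1/2}(x,\cdot)\|_2\le Cv^{1/2}(0,x)\le Cv^1(0,x)$, and likewise $\|Z_{1/2,1}(\cdot,y)\|_2\le Cu^0(1,y)$. Hence $Z_{0,1}(x,y)\le Cv^1(0,x)u^0(1,y)$. Together with the upper bound on averages, this is (G4).

\smallskip
\emph{Step 5: general $V$.} By Steps 1, 2 and 4, the linear maps $V\mapsto Y^b(s)\in L^q$ and $V\mapsto\mathcal M\in L^2(\mathbf W^1_{s,x})$ are bounded for $\|\cdot\|_*$. By mollification, \eqref{ito} extends to all $V\in\cv_R$ for almost every $x$. The uniform exponential moments show that all the above bounds extend too, and that $V\mapsto\log\bz^V_{a,b}(F)$ is continuous.

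These moments also show that the slices of $\fm_F$ have densities bounded in $L^1\cap L^2$. By duality with Step 1, $\ce_0(\fm_F)^{1/2}$ is at most a constant times the norm of $\fm_F$ in $L^{p'}_tL^{q'}_x$. This norm is bounded since $1<q'<2$. \qed

\end{document}
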